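\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gap}{\mathrm{Gap}_K}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{Order-Optimal Scheduling of Closed Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study throughput-maximizing scheduling in a closed queueing network with $K$ jobs and limited flexibility. Banerjee, Kanoria and Qian found the optimal exponent of the throughput loss under complete resource pooling. We determine the optimal loss \textbf{up to a constant factor}, and we do not assume resource pooling.

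If every server can send jobs to every buffer, the gap to the fluid bound is either eventually zero, or of order $1/K$, or of order $K^de^{-\gamma K}$. The numbers $\gamma$ and $d$ are given by explicit linear programs. The power $d$ is generically zero but can be irrational, and Scaled MaxWeight can miss the optimal order. The classification extends to sparse routing under a condition that we call twin-freeness. Without that condition we determine the gap up to a polynomial factor, and we show by example that it need not have the form $K^de^{-\gamma K}$.
\end{abstract}

\section{Introduction}

In a closed queueing network every service moves a job, so the scheduler has to keep jobs near the servers that will need them. With $K$ jobs, state-independent policies come within $O(1/K)$ of the throughput of the fluid relaxation \cite{WJ,BFL}. Banerjee, Kanoria and Qian \cite{BKQ} showed that state-dependent control does far better under a Complete Resource Pooling (CRP) condition. They proved that the least possible throughput loss is $e^{-\gamma K+o(K)}$ and identified $\gamma$. Their Scaled MaxWeight (SMW) policies come arbitrarily close to this exponent.

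Their theorem leaves two questions. \emph{What is the true order of the optimal loss? And what happens when CRP fails?} This paper addresses both.

\textbf{Informal description of the model.} We use the model of \cite{BKQ}. Service tokens arrive at random, each at a server and with a destination buffer. The controller either moves a job from a compatible buffer to the destination, or wastes the token. The aim is to minimize the long-run fraction of wasted tokens.

\subsection{Main contributions}
\begin{enumerate}
\item \textbf{The exact order.} We prove matching upper and lower bounds of order $K^de^{-\gamma K}$ for twin-free networks (Theorem~\ref{thm:main}). These include all networks with positive routing rates, and all CRP networks in which some SMW policy attains the optimal exponent. For almost all rates, $d=0$.
\item \textbf{No resource pooling assumption.} For every connected network we decide whether the gap to the fluid bound is zero, of order $1/K$, or exponentially small. In the last case we give the exponent, and a single policy attains it.
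\item \textbf{Two negative results.} There is a three-buffer network on which no SMW policy has the optimal order (Proposition~\ref{prop:smw}). There is a five-buffer CRP network whose optimal loss contains a power of $\log K$ (Theorem~\ref{thm:twin}). So twin-freeness cannot be dropped.
\end{enumerate}

\textbf{Technical contributions.} The lower bound counts the moments at which one rare event can turn into another at no extra cost, using a false-alarm estimate for likelihood ratios. The upper bound uses a finite sum of exponentials with polynomial weights. Different summands may prefer different actions. We choose them from a polytope in such a way that the significant summands always agree.

\subsection{Applications}
In ride-hailing, jobs are vehicles and tokens are ride requests. CRP fails as soon as some region is structurally short of vehicles, and our results cover that case. In the exponential regime of a twin-free network, they give the fleet size needed to come within $\epsilon$ of the fluid bound as $\gamma^{-1}(\log\frac1\epsilon+d\log\log\frac1\epsilon)+O(1)$.

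\subsection{Literature review}
\textbf{Closed networks.} The closest work is \cite{BKQ}, to which the model, the exponent under CRP and the notion of critical subsets are due. Its analysis builds on \cite{VL}. The $O(1/K)$ upper bound in Theorem~\ref{thm:main} is that of \cite{WJ,BFL}. Kanoria and Qian \cite{KQ} obtain the same rate without knowing the arrival rates, and Elmachtoub and Shi \cite{ES} give tight guarantees for static policies. We know of no earlier result on the prefactor, or on the optimal exponent without CRP.

\textbf{Open networks.} Huang and Neely \cite{HN} showed that a locally polyhedral dual function makes backlogs concentrate exponentially. Supittayapornpong and Neely \cite{SN} applied this to finite buffers. Our reduction by dual prices is in the same spirit. Foley and McDonald \cite{FM} give exact overflow asymptotics for two queues under join-the-shortest-queue.

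\textbf{Methods.} Smoothing a family of affine functions by summing exponentials is familiar from the subsolution method of Dupuis and Wang \cite{DW}. We also use Page's CUSUM statistic \cite{Page} and the level-set extension of a set function \cite{Lov}.

\subsection{Organization of the paper}
Section~\ref{sec:model} sets up the model and defines $\gamma$ and $d$. Section~\ref{sec:policy} introduces our policies, and Section~\ref{sec:main} states the results. Section~\ref{sec:analysis} proves the main theorem from lemmas whose proofs are in the appendices. Section~\ref{sec:disc} concludes.

\textbf{Notation.} We write $x(S)=\sum_{i\in S}x_i$, and $\one_S$ for the indicator vector of $S$. The letters $c,C$ denote positive constants that depend only on the network and may change from line to line. The relation $f\asymp g$ means that $cg\le f\le Cg$ for all large values of the argument.

\section{The Model and Preliminaries}\label{sec:model}

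\subsection{Basic setting}
There is a set $V$ of $m\ge2$ buffers. Each of finitely many servers $j'$ has a nonempty set $\partial(j')\subseteq V$ of compatible buffers. A token of type $\tau=(j',k)$ either moves one job from a buffer of $\partial(j')$ to its destination $k=k_\tau$, or is wasted.

We index time by token arrivals, so the types $\tau_1,\tau_2,\dots$ are i.i.d.\ with law $\phi$. Only pairs with $\phi_\tau>0$ are called types. The state is $X_t\in\mathbb Z_+^m$, with $X_t(V)=K$. Our only standing assumption is the following.

\begin{asm}[Connectedness]
A job can be brought from any buffer to any other by a suitable finite sequence of types.
\end{asm}

A policy is any non-anticipating rule, possibly randomized. Its \emph{loss} is the upper limit of the expected fraction of wasted tokens. Let $\PP^K_*$ be the least possible loss. Any state can be reached from any other in finite expected time, so $\PP^K_*$ does not depend on the initial state. As in any finite Markov decision process, it is attained by a stationary policy \cite{Put}.

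\subsection{The fluid bound and faults}
The fluid relaxation serves type $\tau$ from buffer $i$ at rate $\omega_{\tau i}\ge0$, subject to $\sum_i\omega_{\tau i}\le\phi_\tau$ and flow conservation at each buffer. By linear programming duality, its least loss is
\[
L^*=\max_{y\in\mathbb R^m}D(y),\qquad D(y)=\sum_\tau\phi_\tau\delta_\tau(y),\qquad
\delta_{(j',k)}(y)=\min\Big\{1,\ \min_{i\in\partial(j')}y_i-y_k\Big\}.
\]
Our object of study is $\Gap=\PP^K_*-L^*$.

Fix $y$ in the relative interior of the set of maximizers. Assign the price $y_i-y_k$ to serving from $i$, and the price $1$ to wasting. An action is \emph{efficient} if its price is $\delta_\tau(y)$. Otherwise it is a \emph{fault}.

The prices paid for $T$ tokens add up to the number of wasted tokens minus $y\cdot(X_T-X_0)$. Hence \emph{the loss of any policy exceeds $L^*$ by at least $c$ times, and at most $C$ times, its long-run fault frequency}.

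Let $Q_\tau$ be the set of buffers from which it is efficient to serve $\tau$, together with $k_\tau$ if wasting is efficient. Thus an efficient action moves a job from some $i\in Q_\tau$ to $k_\tau$, and $i=k_\tau$ means that nothing moves.

\subsection{Pooling}
For $S\subseteq V$ define
\[
g_S(\tau)=\ind\{Q_\tau\subseteq S\}-\ind\{k_\tau\in S\},\qquad
\mu_S=\phi\{g_S=1\},\qquad \lambda_S=\phi\{g_S=-1\}.
\]
Unless step $t$ is a fault,
\begin{equation}\label{eq:drain}
X_t(S)\le X_{t-1}(S)-g_S(\tau_t).
\end{equation}
For small $\epsilon>0$ we have $D(y+\epsilon\one_S)-D(y)=\epsilon(\mu_S-\lambda_S)$. In particular $\lambda_S\ge\mu_S$.

Join $k_\tau$ to each element of $Q_\tau$, for every type. The components of the resulting graph are the \emph{pools}. A \emph{cut} is a nonempty proper subset of a pool, and it is \emph{drainable} if $\mu_S>0$. The network is \emph{pooled} if $\lambda_S>\mu_S$ for every cut, and \emph{balanced} otherwise.

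\subsection{The exponent and the power}
Suppose that the network is pooled and has a drainable cut. For each drainable cut put $\theta_S=\log(\lambda_S/\mu_S)$ and $b_S=1/\theta_S$. The \emph{exponent} $\gamma$ is defined by
\begin{equation}\label{eq:lp}
1/\gamma=\min\{a(V):\ a\ge0,\ a(S)\ge b_S\text{ for every drainable cut }S\}.
\end{equation}
A drainable cut is \emph{critical} if $a(S)=b_S$ for every optimal $a$. Let $\cC$ be the family of critical cuts, and put $\theta_V=\gamma$ and $b_V=1/\gamma$.

For $U\in\cC\cup\{V\}$, a \emph{tiling} of $U$ is a family of weights $u_S\ge0$ on the drainable cuts $S\subsetneq U$ such that
\[
\sum_Su_S\one_S\le\one_U,\qquad \sum_Su_Sb_S=b_U.
\]
The set $V$ has a tiling, by duality in \eqref{eq:lp}. A tiling uses only critical cuts, because $b_U=a(U)\ge\sum u_Sa(S)\ge\sum u_Sb_S=b_U$ for every optimal $a$.

\begin{defn}[The power]
Put $d_U=0$ if $U$ has no tiling. Otherwise put
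\begin{equation}\label{eq:d}
d_U=1+\max_{\text{tilings }u\text{ of }U}\ \frac1{b_U}\sum_Su_Sb_Sd_S .
\end{equation}
The \emph{power} of the network is $d=d_V-1$. By induction $d_U\le|U|-1$, so $0\le d\le m-2$.
\end{defn}

\begin{defn}[Twins]
Critical cuts $S\subsetneq U$ are \emph{twins} if $g_S=g_U$. A network without twins is \emph{twin-free}.
\end{defn}

We now recall the setting of \cite{BKQ}. For a set $J$ of servers let
\[
\mu_J=\sum_{j'\in J,\,k\notin\partial(J)}\phi_{j'k},\qquad \lambda_J=\sum_{j'\notin J,\,k\in\partial(J)}\phi_{j'k}.
\]
CRP requires $\lambda_J>\mu_J$ whenever $\mu_J>0$. Limited flexibility requires a type $(j',k)$ with $k\notin\partial(j')$. For $\alpha$ in the open simplex, SMW$(\alpha)$ serves the compatible buffer with the largest $X_i/\alpha_i$. Under these assumptions, Theorem~1 of \cite{BKQ} says that SMW$(\alpha)$ has loss exponent
\[
\gamma(\alpha)=\min_{J:\,\mu_J>0}\alpha(\partial(J))\log(\lambda_J/\mu_J),
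\]
and that no policy has an exponent above $\bar\gamma=\sup_\alpha\gamma(\alpha)$.

\begin{lem}[CRP networks]\label{lem:crp}
Under CRP and limited flexibility, $L^*=0$ and $Q_{(j',k)}=\partial(j')$. The network is pooled, has a single pool and a drainable cut, and $\gamma=\bar\gamma$.
\end{lem}
The proof is in Appendix~\ref{app:struct}.

\section{Potential Policies}\label{sec:policy}

In this section the network is pooled, has a drainable cut, and has a single pool. Several pools will be run separately.

We reserve one job at each buffer and work with $x=X-\one_V\ge0$. An efficient action $i\in Q_\tau$ is \emph{allowed} if $x_i\ge1$ or $i=k_\tau$. Allowed actions can always be carried out, and they keep $x\ge0$.

\textbf{The level.} Fix $a$ in the relative interior of the optimal set of \eqref{eq:lp}. Put $b_S=0$ for cuts that are not drainable. For nonempty $S\subseteq V$ let $\beta_S=(a(S)+b_S)/2$, and define
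\[
\cS=\{S:\beta_S>0\},\qquad p_S=\one_S/\beta_S,\qquad r(x)=\min_{S\in\cS}p_S\cdot x\le\gamma K .
\]
For $S\in\cS$ we have $\beta_S\ge b_S$ and $p_S\cdot a\ge1$. Each of these is an equality exactly when $S\in\cC\cup\{V\}$.

\textbf{The polytope.} Let $\Theta=\max_{S\in\cS}1/\beta_S$ and $N=\max_{U\in\cC}b_U$. Let $\cH$ be the polytope of pairs $(p,\nu)\in[0,\Theta]^m\times\mathbb R$ for which there are nonnegative weights $(w_S)_{S\in\cS}$ and $(z_U)_{U\in\cC}$, of total mass one, with
\begin{equation}\label{eq:H}
p\ge\sum_Sw_Sp_S+\sum_Uz_Up_U,\qquad
\nu=-2\sum_Sw_S+\sum_Uz_Ud_U,\qquad
z_U\le N\,p(V\setminus U)\quad(U\in\cC).
\end{equation}
For each ordering of the buffers, take the part of $\cH$ on which $p$ is weakly increasing in that ordering. Let $\cV$ consist of the vertices of all these parts, together with the points $(p_S,-2)$ for $S\in\cS$.

\textbf{The potential.} For $U\in\cC\cup\{V\}$, put $\nu_U=d_U-1$ if $U$ has a tiling and $\nu_U=-2$ otherwise. There are two kinds of \emph{terms} $\xi=(p,\nu)$.
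\begin{itemize}
\item The \emph{ordinary} terms are the points of $\cV$ with $p\notin\{p_U:U\in\cC\cup\{V\}\}$. For them let $\psi_\xi(s)=(1+s)^\nu$.
\item The \emph{critical} terms are the points $(p_U,d_U)$ for $U\in\cC$. For them let $\psi_\xi(s)=1+\int_0^s(1+s')^{\nu_U}\,ds'$.
\end{itemize}
In both cases $\psi_\xi(s)\asymp(1+s)^\nu$. With $h(p)=\sum_{i,j\in V}\min(p_i,p_j)$ and a large constant $M$, define
\[
f_\xi(x)=\psi_\xi(p\cdot x)\,e^{-p\cdot x+Mh(p)},\qquad \Psi=\sum_{\text{terms }\xi}f_\xi .
\]

\begin{defn}[Potential policy]\label{def:policy}
Fix $v>0$. Let $\rho(x)$ be the least expected time needed to reach $\{\Psi\le v/2\}$ by allowed actions and waste, and let $T_0\ge\max\{1,\max_x\rho(x)\}$. Put
\[
\Phi=\min\Big\{\frac\Psi v,\ \frac12+\frac{\rho}{2T_0}\Big\}\in[0,1].
\]
If the first entry attains the minimum, the policy is in \emph{greedy mode} and takes the allowed action that minimizes $\Psi$ at the next state. Otherwise it is in \emph{recovery mode} and takes an action that is optimal for $\rho$.
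\end{defn}

\section{Main Result}\label{sec:main}

\begin{thm}[Main result]\label{thm:main}
Consider any connected network.
\begin{enumerate}
\item If it is balanced, then $\Gap\asymp1/K$.
\item If it is pooled and has no drainable cut, then $\Gap=0$ for $K\ge m$.
\item If it is pooled, has a drainable cut and is twin-free, then
\[
\Gap\asymp K^{d}e^{-\gamma K}.
\]
\item If it is pooled and has a drainable cut, with or without twins, then $c\,e^{-\gamma K}\le\Gap\le K^Ce^{-\gamma K}$ for large $K$.
\end{enumerate}
\end{thm}

Twins require both sparse routing and an optimum on the boundary in \eqref{eq:lp}.

\begin{prop}\label{prop:generic}
A pooled network is twin-free if \eqref{eq:lp} has a strictly positive optimal solution, or if $\phi_{j'k}>0$ for all $j'$ and $k$. Moreover, fix any compatibility graph without isolated nodes. For almost every $\phi$ the network is pooled, and $d=0$ if it has a drainable cut.
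\end{prop}

The proof is in Appendix~\ref{app:struct}. Together with Lemma~\ref{lem:crp}, this sharpens the main theorem of \cite{BKQ}.

\begin{cor}
Assume CRP and limited flexibility. Then $ce^{-\bar\gamma K}\le\PP^K_*\le K^Ce^{-\bar\gamma K}$ for large $K$, even if no SMW policy attains $\bar\gamma$. If some SMW policy attains $\bar\gamma$, or if $\phi$ is positive, then $\PP^K_*\asymp K^de^{-\bar\gamma K}$. For almost every $\phi$ satisfying the assumptions, $\PP^K_*\asymp e^{-\bar\gamma K}$.
\end{cor}

\textbf{Intuition for $d$.} A cut $U$ holding $s$ jobs is emptied directly with probability about $e^{-\theta_Us}$. Suppose that $U$ has a tiling. However the jobs are arranged inside $U$, some tile is then as easy to empty as $U$ itself. So the arrivals can begin by draining $U$ and switch to a tile at any of about $s$ moments. This explains the $1$ in \eqref{eq:d}. The controller responds by shifting $O(\log K)$ jobs towards the more exposed tiles, which explains the weighted average.

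\subsection{Scaled MaxWeight is not order optimal}

\begin{exa}\label{exa}
Take three buffers and five servers, with $14\phi$ as follows.
\[
\begin{array}{c|ccccc}
\partial(j')&\{1\}&\{2\}&\{1,2\}&\{3\}&\{1,2,3\}\\\hline
k=1&0&0&0&1&3\\
k=2&0&0&0&1&3\\
k=3&1&1&2&0&2
\end{array}
\]
The ratio $\lambda_S/\mu_S$ is $4$ for $\{1\}$ and $\{2\}$, is $3$ for $\{3\}$, is $2$ for $\{1,2\}$, and is $8$ for the other two pairs. So CRP holds, and the unique optimum of \eqref{eq:lp} is $a=(1/\log4,\,1/\log4,\,1/\log3)$. The critical cuts are the singletons and $\{1,2\}$, which is tiled by its two singletons. Therefore
\[
\PP^K_*\asymp K^{d_0}e^{-\gamma_0K},\qquad
\gamma_0=\frac{\log2\,\log3}{\log6},\qquad d_0=\frac{\log3}{\log6}=0.613\ldots
\]
\end{exa}

\begin{prop}\label{prop:smw}
In Example~\ref{exa}, \textup{SMW}$(\gamma_0a)$ has loss at least $cKe^{-\gamma_0K}$ for large $K$. Every other SMW policy has an exponent smaller than $\gamma_0$.
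\end{prop}

\subsection{Twin-freeness cannot be dropped}

One might hope that the optimal loss always has the form $K^de^{-\gamma K}$ in the exponential regime, perhaps with another formula for $d$. This is false.

\begin{thm}\label{thm:twin}
For every sufficiently small $\theta>0$ there is a connected five-buffer network, satisfying CRP and limited flexibility, with
\[
\PP^K_*\asymp\big(K(\log K)^{d_0}\big)^{\theta/\gamma_0}\,e^{-\theta K}.
\]
\end{thm}

Proposition~\ref{prop:smw} and Theorem~\ref{thm:twin} are proved in Appendix~\ref{app:neg}.

\section{Analysis: Proof of Theorem~\ref{thm:main}}\label{sec:analysis}

\subsection{Converse bound}

The first lemma says that during $T$ steps, some likelihood ratio reaches order $T$ by chance.

\begin{lem}[False alarms]\label{lem:alarm}
Let the types be i.i.d.\ with law $q$. Let $q^1,\dots,q^n$ be laws with the same support as $q$, each different from $q$. At each time $t$, a non-anticipating rule may \emph{start} one of them. A law $q^l$ started at $t$ has \emph{ratio} $\prod_{t<i\le t'}q^l(\tau_i)/q(\tau_i)$ at time $t'>t$.

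There is $\epsilon>0$, depending only on the laws, with the following property. Suppose that $T\ge1/\epsilon$, and that at each $t<T$ some law is started with probability at least $1/2$. Then with probability at least $1/4$, some ratio is at least $\epsilon T$ at some time up to $T$.
\end{lem}

Applying it once for each level of the recursion \eqref{eq:d} gives a bound that holds from every state and over a short horizon.

\begin{lem}[Depletion]\label{lem:deplete}
Let the network be pooled and twin-free, with a drainable cut, and let $U\in\cC\cup\{V\}$. For all large real $s$, all $K$, all policies and all states with $X_0(U)\le s$,
\[
\PP(\text{a fault occurs among the next $Cs$ tokens})\ge c\,s^{d_U}e^{-\theta_Us}.
\]
Without twin-freeness, this holds with $0$ in place of $d_U$ for every drainable cut $U$, and with $1$ in place of $d_V$ for $U=V$.
\end{lem}

Both lemmas are proved in Appendix~\ref{app:lower}.

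\subsection{Drift of the potential}

We work in the setting of Section~\ref{sec:policy}, and write $\EE\Delta$ for the expected change in one step.

\begin{lem}[Drift]\label{lem:drift}
Let the network be twin-free. There are constants $M,r_0,C$ such that, whenever $r(x)\ge r_0$, every type has an allowed action and the greedy choice gives $\EE\Delta\Psi\le CK^de^{-\gamma K}$.
\end{lem}

\begin{lem}[Recovery]\label{lem:recover}
Let $\Psi$ be any nonnegative function, and let $\eta\ge0$. Suppose that whenever $\Psi(x)\le v$, every type has an allowed action and the greedy choice gives $\EE\Delta\Psi\le\eta$. Then the policy of Definition~\ref{def:policy} makes faults only in recovery mode, and
\begin{equation}\label{eq:Phi}
\EE\Delta\Phi\le\frac\eta v-\frac{\ind\{\text{recovery mode}\}}{2T_0}.
\end{equation}
Its fault frequency is therefore at most $2T_0\eta/v$. Moreover, if $x(V)\ge mn$, the set $\{\min_ix_i\ge n\}$ can be reached in expected time at most $Cn$.
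\end{lem}

\begin{lem}[Networks with twins]\label{lem:crude}
Without twin-freeness, there is a policy whose fault frequency is at most $K^Ce^{-\gamma K}$ for large $K$.
\end{lem}

These three lemmas are proved in Appendix~\ref{app:upper}.

\subsection{Proof of the theorem}

\emph{Part 1.} For the upper bound we repeat the argument of \cite{WJ,BFL}. Take an optimal fluid solution. Serve type $\tau$ from $i$ with probability $\omega_{\tau i}/\phi_\tau$, wasting the token if $i$ is empty. By flow conservation, the uniform distribution on states is stationary. Under it each buffer is empty with probability $(m-1)/(K+m-1)$, which bounds $\Gap$.

For the lower bound we first find a set with
\begin{equation}\label{eq:null}
\lambda_S=\mu_S>0.
\end{equation}
Some cut $S$ has $\lambda_S=\mu_S$. Suppose that both vanish. Then $y+\epsilon\one_S$ maximizes $D$ for small $\epsilon>0$. Since $y$ is in the relative interior, so does $y-\epsilon\one_S$, and hence so does $y+\epsilon\one_{V\setminus S}$. Thus $\lambda_{V\setminus S}=\mu_{V\setminus S}$. Because $S$ is a cut, some efficient move crosses it, and because $\lambda_S=0$, that move enters $V\setminus S$. So $V\setminus S$ satisfies \eqref{eq:null}.

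Now let $Z=K-X(S)$ for a set satisfying \eqref{eq:null}. By \eqref{eq:drain},
\[
\Delta(Z^2)\ge2Zg_S+\ind\{g_S=1\}-(4K+1)\,\ind\{\text{fault}\}.
\]
The first term has mean zero, and $Z$ is bounded. So the fault frequency of any policy is at least $\mu_S/(4K+1)$.

\emph{Part 2.} Every type has $k_\tau\in Q_\tau$, since otherwise $Q_\tau$ would be a drainable cut. Keep a job at each buffer and always take the efficient action that moves nothing.

\emph{Parts 3 and 4, lower bounds.} Apply Lemma~\ref{lem:deplete} with $U=V$ and $s=K$ to consecutive blocks of $CK$ tokens. The fault frequency is at least $cK^{d_V-1}e^{-\gamma K}$ in the twin-free case, and at least $ce^{-\gamma K}$ in general.

\emph{Parts 3 and 4, upper bounds.} First suppose there is one pool. Part 4 is then Lemma~\ref{lem:crude}.

For part 3, take $M$ and $r_0$ from Lemma~\ref{lem:drift}. If $r(x)<r_0$ and $K$ is large, then $p_S\cdot x<r_0$ for some $S\ne V$. There is a term with $p=p_S$, so $\Psi(x)>v$ for a constant $v>0$. On the other hand, every term has $p\cdot x\ge r(x)$, so $\Psi\le v/2$ once all $x_i$ exceed a constant. Hence Lemma~\ref{lem:recover} applies with constant $v$ and $T_0$, and with $\eta=CK^de^{-\gamma K}$.

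Now suppose there are several pools. Each type belongs to one pool, and efficient actions do not move jobs between pools. Treat the pools without a drainable cut as in part 2, using $O(1)$ jobs. Let the others have exponents $\gamma_l$ and powers $d_l$. The program \eqref{eq:lp} and the tilings of $V$ split over these pools, so
\[
1/\gamma=\sum_l1/\gamma_l,\qquad d/\gamma=\sum_ld_l/\gamma_l .
\]
We may therefore start with $K_l=(\gamma K+(d_l-d)\log K)/\gamma_l+O(1)$ jobs in pool $l$. Then $K_l^{d_l}e^{-\gamma_lK_l}\asymp K^de^{-\gamma K}$, which proves part 3. For part 4, take $K_l=\gamma K/\gamma_l+O(1)$. \qed

\section{Discussion}\label{sec:disc}

We have determined the order of the optimal gap in balanced networks and in twin-free pooled networks, and its exponent in all connected networks. For networks with twins, our general bounds differ by a polynomial factor. Theorem~\ref{thm:twin} shows that a formula covering them must allow logarithmic factors, and we do not have such a formula. Unlike MaxWeight, the potential policy uses $\phi$, and its description can be large when $m$ is large. It would be useful to find a simpler policy of the same order.

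\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{Structure of the network: proofs of Lemma~\ref{lem:crp} and Proposition~\ref{prop:generic}}\label{app:struct}

\begin{proof}[Proof of Lemma~\ref{lem:crp}]
Compute $\lambda_S$ and $\mu_S$ with $y=0$, so that $Q_{(j',k)}=\partial(j')$. Let $S$ be a nonempty proper subset of $V$. Connectedness gives $\lambda_S>0$.

If $\mu_S>0$, put $J=\{j':\partial(j')\subseteq S\}$. Then $\partial(J)\subseteq S$, $\mu_J\ge\mu_S$ and $\lambda_J\le\lambda_S$. So CRP gives $\lambda_S>\mu_S$. Conversely, if $\mu_J>0$, then $S=\partial(J)$ has $\mu_S\ge\mu_J$ and $\lambda_S\le\lambda_J$. These two comparisons show that $\gamma(\alpha)=\min_S\theta_S\alpha(S)$, the minimum being over drainable sets. Its supremum over $\alpha$ is $\gamma$, by \eqref{eq:lp}.

For nonconstant $y$,
\[
D(y)\le\sum_\tau\phi_\tau\Big(\min_{i\in Q_\tau}y_i-y_{k_\tau}\Big)=\int_{\mathbb R}\big(\mu_{\{y>s\}}-\lambda_{\{y>s\}}\big)\,ds<0=D(0).
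\]
So the maximizers of $D$ are the constants. There is one pool because $\lambda_S>0$ for all nonempty proper $S$. Limited flexibility makes some $\partial(j')$ drainable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Twins $S\subsetneq U$ have $b_S=b_U$, so $a(U\setminus S)=0$ for every optimal $a$. This proves the first criterion.

Suppose next that $\phi$ is positive. Take a server $j'$ that is compatible with a buffer minimizing $y$. Then $Q_{(j',k)}$ is a set $Q$ that does not depend on $k$. If $g_S=g_U$, then $\ind\{k\in U\setminus S\}=\ind\{Q\subseteq U\}-\ind\{Q\subseteq S\}$ is constant in $k$. This is impossible for cuts $S\subsetneq U$.

For the last claim we may assume that $\phi$ is positive. We may also fix one of the finitely many possible families $(Q_\tau)$. Then $\lambda_S$ and $\mu_S$ are linear forms in $\phi$ with disjoint supports. By \eqref{eq:null}, the balanced networks form a null set.

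If $d>0$, some critical cut $U$ has a tiling. The tilings maximize $\sum u_Sb_S$ over the polytope $\{u\ge0:\sum u_S\one_S\le\one_U\}$, so one of its finitely many vertices is a tiling. For $S$ in the support of that vertex, $g_S\ne g_U$ by twin-freeness, and $g_S\ne-g_U$ by pooling.

Hence at a generic positive point of the hyperplane $\lambda_U=\mu_U$, we have $\theta_U=0$ while all these $\theta_S$ are nonzero. After clearing denominators, $b_U=\sum u_Sb_S$ is therefore a nontrivial analytic equation on the positive orthant. Its solutions form a null set.
\end{proof}

\section{Converse bound: proofs of Lemmas~\ref{lem:alarm} and~\ref{lem:deplete}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:alarm}]
Let $Y^l_t$ be the largest ratio at time $t$ among the earlier starts of $q^l$, or $0$ if there are none. Then
\[
Y^l_{t+1}=\max\big(Y^l_t,\ \ind\{q^l\text{ starts at }t\}\big)\,\zeta,\qquad \zeta=q^l(\tau_{t+1})/q(\tau_{t+1}),
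\]
where $\zeta$ has mean one and is not constant.

Let $\chi(s)=s-1-\log s$ for $s\ge1$, and $\chi(s)=0$ for $s\le1$. This function is convex, so $\EE\chi(s\zeta)\ge\chi(s)$. For $s\ge1$ we have more precisely
\[
\chi(s\zeta)-\chi(s)-\chi'(s)s(\zeta-1)\ge\chi(\zeta).
\]
Indeed, equality holds when $\zeta\ge1$, and convexity gives the other case. Also $\chi(\max(s,1))=\chi(s)$. So $\sum_l\chi(Y^l_t)$ is a submartingale, and its drift is at least a constant $\epsilon_0>0$ whenever a law is started.

Let $\sigma$ be the first time some ratio is at least $\epsilon T$. At time $\sigma\wedge T$ the sum is at most $C\epsilon T$. The expected number of starts before $\sigma\wedge T$ is at least $T/2-T\,\PP(\sigma\le T)$. By optional stopping,
\[
\epsilon_0\big(T/2-T\,\PP(\sigma\le T)\big)\le C\epsilon T .
\]
Take $\epsilon=\epsilon_0/(4C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deplete}]
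Put $\phi^U_\tau=\phi_\tau e^{\theta_Ug_U(\tau)}$. This is a probability law because $\mu_Ue^{\theta_U}=\lambda_U$, and $\phi^V=\phi$. Let $\QQ$ be the measure under which the types have law $\phi^U$, and let $\Gamma_t=\sum_{i\le t}g_U(\tau_i)$. On the history up to a bounded stopping time $\sigma$,
\begin{equation}\label{eq:com}
d\PP/d\QQ=e^{-\theta_U\Gamma_\sigma}.
\end{equation}

\emph{Step 1: the bound with power $0$.} Let $U$ be a drainable cut. By \eqref{eq:drain}, a fault has occurred by the time $\Gamma$ reaches $\lfloor s\rfloor+1$. Under $\QQ$ the walk $\Gamma$ has drift $\lambda_U-\mu_U>0$, so it gets there within $Cs$ steps with probability at least $1/2$. Now apply \eqref{eq:com}. This settles the case in which $U$ has no tiling.

\emph{Step 2: an exposed tile exists at all times.} We use induction on $|U|$. Let $u$ be a tiling attaining the maximum in \eqref{eq:d}, and put $\bar d=d_U-1$. Let $T=\lfloor\kappa s\rfloor$ for a small constant $\kappa>0$. For $t\le T$ define
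\[
n_t=s-\Gamma_t,\qquad s_S(t)=b_S\big(\theta_Un_t+(d_S-\bar d)\log s\big).
\]
The choice of $u$ gives $\sum_Su_Ss_S(t)=n_t$. Before the first fault, $\sum_Su_SX_t(S)\le X_t(U)\le n_t$. So some $S$ in the support of $u$ has $X_t(S)\le s_S(t)$. Start the law $\phi^S$ at time $t$. After a fault, choose $S$ in the support arbitrarily.

Each such $\phi^S$ differs from $\phi^U$. For $U\ne V$ this is twin-freeness, and for $U=V$ it holds because $g_S\ne0$.

\emph{Step 3: switching to a tile.} Let $\sigma$ be the first time some ratio is at least $\epsilon T$. By Lemma~\ref{lem:alarm}, $\QQ(\sigma\le T)\ge1/4$. On this event, let the ratio in question belong to $\phi^S$ started at $t$, and put
\[
s'=s_S(t)-\sum_{t<i\le\sigma}g_S(\tau_i).
\]
If $\kappa$ is small, then $cs\le s'\le Cs$. Either a fault has occurred by time $\sigma$, or $X_\sigma(S)\le s'$. In both cases, by induction, the conditional probability of a fault by time $T+Cs$ is at least
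\[
c\,s^{d_S}e^{-\theta_Ss'}
=c\,s^{\bar d}e^{-\theta_Un_\sigma}\prod_{t<i\le\sigma}\frac{\phi^S_{\tau_i}}{\phi^U_{\tau_i}}
\ge c\,s^{\bar d}\,\epsilon T\,e^{-\theta_Us}e^{\theta_U\Gamma_\sigma}.
\]
Taking expectations and using \eqref{eq:com} gives $c\,s^{\bar d+1}e^{-\theta_Us}$, as required.

Without twin-freeness, run Steps 2 and 3 for $U=V$ only, with $\bar d$ and all $d_S$ replaced by $0$.
\end{proof}

\section{Achievability: proofs of Lemmas~\ref{lem:drift}, \ref{lem:recover} and~\ref{lem:crude}}\label{app:upper}

\subsection{The drift of one exponential}
Write $p\in\mathbb R^m_+$ as $p=\sum_lc_l\one_{S_l}$, where $c_l>0$ and the $S_l$ form a chain of distinct nonempty sets. Define
\[
\beta(p)=\sum_lc_l\beta_{S_l},\qquad
H(p)=\sum_\tau\phi_\tau\exp\Big(\min_{i\in Q_\tau}p_i-p_{k_\tau}\Big)-1 .
\]
If each token takes an action minimizing $p_i$ over $Q_\tau$, then $\EE\Delta e^{-p\cdot x}=H(p)e^{-p\cdot x}$.

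\begin{lem}\label{lem:ham}
Let $p$ be nonconstant. If $\beta(p)\le1$ then $H(p)\le0$, and if $\beta(p)<1$ then $H(p)<0$. In a twin-free network, $\beta(p)\le1$ implies $H(p)<0$ unless $p=p_U$ for some $U\in\cC$.
\end{lem}
\begin{proof}
We have $\min_{i\in Q_\tau}p_i-p_{k_\tau}=\sum_lc_lg_{S_l}(\tau)$, and $g_V=0$. A cut that is not drainable has $g_S\le0$ and $g_S\ne0$, so omitting it strictly increases $H$.

What remains is a convex combination of the functions $\theta_{S_l}g_{S_l}$, with weights $c_lb_{S_l}$, and of the zero function. Each of these functions $f$ satisfies $\sum_\tau\phi_\tau e^{f(\tau)}=1$. Convexity of the exponential gives $H(p)\le0$.

Equality requires that no cut was omitted and that all functions with positive weight coincide. In that case the zero function has weight zero, so $\sum c_lb_{S_l}=1$, summed over the cuts in the chain. Since $\beta(p)\le1$, it follows that $\beta(p)=1$, that $V$ is not in the chain, and that every $S_l$ is critical. The $g_{S_l}$ are all equal, so without twins the chain has a single member.
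\end{proof}

\subsection{Properties of the polytope}
Two points $(p,\nu)$ and $(p',\nu')$ \emph{conflict} if $(p_i-p_j)(p'_i-p'_j)<0$ for some $i,j$.

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item[(a)] If $(p_U,\nu)\in\cH$ with $U\in\cC\cup\{V\}$, then $\nu\le\nu_U$.
\item[(b)] Let $(p,\nu)\in\cH$. If $\beta(p)>1$, then $(p/\beta(p),-2)\in\cH$. If $\beta(p)\le1$ and $p$ is constant, then $p=p_V$.
\item[(c)] If two terms conflict, the open segment between them meets $\cH$.
\item[(d)] If a term has $p_i<p_j$, then raising $p_i$ to $p_j$ gives a point of $\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Every set with positive weight in \eqref{eq:H} is contained in $U$. If $U\in\cC$, the last constraint forces $z_U=0$. Taking the inner product with $a$ shows that every set with positive weight has $p_S\cdot a=1$, so it is critical or equal to $V$.

If $w_U=1$, then $\nu=-2$. Otherwise, normalize the weights on the sets $S\subsetneq U$ to a probability vector $\pi$. Then $\sum\pi_Sp_S\le p_U$, so $u_S=\pi_Sb_U/b_S$ is a tiling of $U$. Hence $\nu\le-2w_U+(1-w_U)(d_U-1)\le\nu_U$.

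(b) For the first claim use the weights $w_{S_l}=c_l\beta_{S_l}/\beta(p)$. For the second, a constant $p$ has $\beta(p)=p\cdot a$, and $p\cdot a\ge1$ on $\cH$.

(c) For two ordinary terms this is convexity.

Suppose that $(p_U,d_U)$ conflicts with $(p,\nu)\in\cH$. Then $p_i<p_j$ for some $i\in U$ and $j\notin U$. Any weights representing $(p,\nu)$ satisfy
\[
z_U\le b_Up_i<b_Up_j\le Np(V\setminus U).
\]
This constraint is therefore slack, and moving slightly towards $(p_U,d_U)$ preserves \eqref{eq:H}.

Finally, two critical terms conflict only if their sets $U,U'$ are not nested. Their midpoint satisfies \eqref{eq:H} with $z_U=z_{U'}=1/2$, by the choice of $N$.

(d) For ordinary terms, the constraints \eqref{eq:H} are preserved when $p$ increases. For $(p_U,d_U)$ we have $i\notin U$, and the new vector has $p(V\setminus U)=1/b_U\ge1/N$. So we may take $z_U=1$.
\end{proof}

\subsection{The drift of the potential}

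\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Fix $x$ with $r=r(x)\ge r_0$. In this proof $c$, $C$ and $\epsilon$ do not depend on $M$, while $r_0$ is taken large in terms of $M$. Put
\[
F(p,\nu)=-p\cdot x+\nu\log r+Mh(p),\qquad F^*=\max_{\cH}F .
\]
The function $h$ is linear for each fixed ordering of the coordinates. So the maximum is attained at some $\xi^*\in\cV$. Using the point $(p_S,-2)$ that attains $r(x)$, we get $F^*\ge-r-2\log r$.

Call a term, or a point of $\cV$, \emph{live} if $F\ge F^*-\epsilon M$ there. The constant $\epsilon\in(0,1)$ is chosen in Step 2.

\emph{Step 1: the terms that are not live are negligible.} Every term and every point of $\cV$ has $p\cdot x\ge r$ and $\nu\le m$. If $p\cdot x>2r$, then for large $r_0$ the point is not live, and a term with this property has $f_\xi(x)\le e^{F^*-M}$. If $p\cdot x\le2r$, then $ce^{F(\xi)}\le f_\xi(x)\le Ce^{F(\xi)}$.

One step changes each $f_\xi$ by a bounded factor. So under any choice of actions, the terms that are not live contribute at most $Ce^{F^*-\epsilon M}$ to $\EE\Delta\Psi$.

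A live point of $\cV$ also has $\beta(p)\le1$. Otherwise Lemma~\ref{lem:poly}(b) would give
\[
F^*-F(p,\nu)\ge\big(1-1/\beta(p)\big)r-(m+2)\log r-CM,
\]
which exceeds $M$ for large $r_0$ because $\cV$ is finite.

\emph{Step 2: the live terms agree on an allowed action.} Suppose that terms $\xi,\xi'$ conflict. By Lemma~\ref{lem:poly}(c), some point $(1-s)\xi+s\xi'$ with $0<s<1$ lies in $\cH$. The function $h$ is concave, and the conflict makes it strictly exceed its chord at this point. Thus
\[
F^*\ge(1-s)F(\xi)+sF(\xi')+\epsilon'M,
\]
where $\epsilon'>0$ depends only on the pair.

Suppose next that a term $\xi$ has $p_i<p_j$ and that $x_i=0$. Raising $p_i$ to $p_j$ leaves $p\cdot x$ unchanged and increases $h$ by at least $p_j-p_i$. By Lemma~\ref{lem:poly}(d), $F^*\ge F(\xi)+(p_j-p_i)M$.

Choose $\epsilon$ smaller than all these finitely many numbers $\epsilon'$ and $p_j-p_i$. Then no two live terms conflict, and every live $p$ takes its largest value at each buffer with $x_i=0$.

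Let $\bar p$ be the sum of the live vectors $p$. Since there are no conflicts, any minimizer of $\bar p$ over $Q_\tau$ minimizes every live $p$ over $Q_\tau$. If $x(Q_\tau)>0$, some minimizer has $x_i\ge1$. If $x(Q_\tau)=0$, all elements of $Q_\tau$ are minimizers. In that case $k_\tau\in Q_\tau$, since otherwise $Q_\tau$ would be drainable and $r$ would be $0$. So some allowed action is a minimizer. It suffices to bound the drift under these actions, since the greedy choice does at least as well.

\emph{Step 3: the live terms decrease.} A live ordinary term has $\beta(p)\le1$, and it is nonconstant by Lemma~\ref{lem:poly}(b). So $H(p)<0$ by Lemma~\ref{lem:ham}, and
\[
\EE\Delta f_\xi=\big(H(p)+O(1/r)\big)f_\xi\le-ce^{F(\xi)} .
\]
For a live critical term, $s=p_U\cdot x$ changes by $-\theta_Ug_U(\tau)$. Using $\mu_Ue^{\theta_U}=\lambda_U$, we get
\[
\EE\Delta f_\xi=e^{-s+Mh(p_U)}\Big[\lambda_U\big(\psi_\xi(s-\theta_U)-\psi_\xi(s)\big)+\mu_U\big(\psi_\xi(s+\theta_U)-\psi_\xi(s)\big)\Big].
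\]
The bracket equals $-(\lambda_U-\mu_U)\theta_U(1+s)^{\nu_U}(1+O(1/s))$. Hence $\EE\Delta f_\xi\le-ce^{F(p_U,\nu_U)}$.

\emph{Step 4: conclusion.} There are three cases.
\begin{itemize}
\item If $\xi^*$ is an ordinary term, it is live and contributes at most $-ce^{F^*}$.
\item If $\xi^*=(p_U,\nu)$ with $U\in\cC$, then $\nu\le\nu_U<d_U$ by Lemma~\ref{lem:poly}(a). So the critical term of $U$ is live, and it contributes at most $-ce^{F^*}$.
\item If $\xi^*=(p_V,\nu)$, then $\nu\le\nu_V=d$. So $e^{F^*}\le e^{CM}(\gamma K)^de^{-\gamma(K-m)}$.
\end{itemize}
Fix $M$ so that $Ce^{-\epsilon M}\le c$. Then $\EE\Delta\Psi\le0$ in the first two cases, and $\EE\Delta\Psi=O(K^de^{-\gamma K})$ in the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
In greedy mode $\Phi=\Psi/v\le1$, so the hypothesis applies. There is no fault, and $\EE\Delta\Phi\le\EE\Delta\Psi/v\le\eta/v$.

In recovery mode $\Psi>v/2$, so $\EE\Delta\rho=-1$ and $\EE\Delta\Phi\le-1/(2T_0)$. This proves \eqref{eq:Phi}. Averaging it over time bounds the frequency of recovery mode.

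Every cut has $\lambda_S>0$, so efficient moves lead from any buffer to any other. While some $x_i<n$, another buffer has $x_j>n$. Pass a job from $j$ to $i$ along a path of efficient moves, wasting the other tokens. At most $mn$ such transfers are needed, and each takes bounded expected time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Repeat the construction with all $z_U=0$, and ignore the coordinate $\nu$. As terms take the nonconstant $p\in\cV$. Put $F(p)=-(1-1/K)\,p\cdot x+Mh(p)$ and $f_p=e^{F(p)}$.

Parts (b), (c) and (d) of Lemma~\ref{lem:poly} still hold. Step 2 of the proof of Lemma~\ref{lem:drift} is unchanged and gives a constant $\epsilon$. Take $M=2\epsilon^{-1}\log K$. The terms that are not live then contribute at most $CK^{-2}e^{F^*}$ to the drift.

As in Step 1, live points have $\beta(p)\le1$ once $r\ge r_0$, where $r_0$ is now a large constant multiple of $\log K$. For a live term, convexity of $s\mapsto H(sp)$ and Lemma~\ref{lem:ham} give
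\[
H\big((1-1/K)p\big)\le(1-2/K)H(p)+(2/K)H(p/2)\le-c/K .
\]
So $\EE\Delta\Psi\le0$ for large $K$, unless the maximizer of $F$ is $p_V$. In that case $\EE\Delta\Psi\le K^Ce^{-\gamma K}$.

If $r<r_0$, then $\Psi>v:=e^{-r_0}$. Also $\Psi\le v/2$ once all $x_i\ge C\log K$. Apply Lemma~\ref{lem:recover} with this $v$ and with $T_0=O(\log K)$.
\end{proof}

\section{Negative results: proofs of Proposition~\ref{prop:smw} and Theorem~\ref{thm:twin}}\label{app:neg}

Both networks satisfy CRP, so a fault is the same as a wasted token.

\begin{lem}\label{lem:amp}
Let $U$ be a drainable cut, let $s\asymp K$, and let $A$ be a number that may depend on $K$. Suppose that for all $s'\in[s/2,2s]$, from every state with $X(U)\le s'$ and under every policy, a fault occurs within $CK$ tokens with probability at least $Ae^{-\theta_Us'}$. If $\PP(X_t(U)\le s)\ge1/2$ for all $t$, then the fault frequency is at least $cAe^{-\theta_Us}$.
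\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:alarm} with $q=\phi$ and $T=\lfloor s/2\rfloor$, starting $\phi^U$ whenever $X_t(U)\le s$. Suppose that a ratio reaches $\epsilon T$ by time $T$. Then either a fault has occurred, or $X(U)\le s'$ for some $s'\in[s/2,2s]$ with $e^{-\theta_Us'}\ge\epsilon Te^{-\theta_Us}$. So each block of $T+CK$ tokens contains a fault with probability at least $\epsilon TAe^{-\theta_Us}/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smw}]
The second claim follows from Theorem~1 of \cite{BKQ}, because the optimum of \eqref{eq:lp} is unique.

Let $\alpha=\gamma_0a$ and $U=\{1,2\}$, and consider any stationary distribution of SMW$(\alpha)$. When $X_3<K\alpha_3$, the fully flexible server serves from $U$. So $X_3$ increases with probability at least $4/14$ and decreases with probability at most $2/14$.

Balancing flows gives $\PP(X_3=j+1)\ge2\,\PP(X_3=j)$ whenever $j+1<K\alpha_3$. Hence $X(U)\le s:=K\alpha(U)+1$ with probability at least $1/2$. Since $d_U=1$, Lemma~\ref{lem:deplete} lets us take $A=cK$ in Lemma~\ref{lem:amp}. Finally, $\theta_Us=\gamma_0K+O(1)$.
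\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twin}]
\emph{The network.} Let $V_0=\{1,2,3\}$ be the buffers of Example~\ref{exa}, which we call the inner network. Add buffers $4$ and $5$. There are three kinds of token, with probabilities proportional to $1$, $e^\theta$ and $1$:
\begin{itemize}
\item[(a)] tokens with compatible set $\{4\}$ and destination $5$;
\item[(b)] tokens with compatible set $V$ and destination $4$;
\item[(c)] the tokens of the inner network, with buffer $4$ added to each compatible set.
\end{itemize}
The network is connected and has limited flexibility. A set that does not contain $4$ has $\mu_S=0$. For a proper set containing $4$, tokens (a) and (b) contribute more to $\lambda_S$ than to $\mu_S$, and tokens (c) contribute at least as much. So CRP holds, by the comparisons in the proof of Lemma~\ref{lem:crp}.

Let $U=V_0\cup\{4\}$. Then $g_U=g_{\{4\}}$ takes the values $1,-1,0$ on the three kinds, and $\theta_U=\theta_{\{4\}}=\theta$. Put
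\[
n=\big\lfloor(\log K+d_0\log\log K)/\gamma_0\big\rfloor-n_0
\]
for a large integer constant $n_0$. It suffices to show that $\PP^K_*\asymp e^{-\theta(K-n)}$.

\emph{Lower bound.} Let $s\in[K/2,2K]$ and $X_0(U)\le s$. Define $\QQ$ and $\Gamma$ from $U$ as in Appendix~\ref{app:lower}. The law of the tokens (c) is the same under $\QQ$ as under $\PP$.

Let $B_t$ be $X_0(V_0)$ plus the number of tokens (c) served from buffer $4$ up to time $t$. Before the first fault,
\[
X_t(V_0)\le B_t,\qquad X_t(\{4\})\le s-\Gamma_t-B_t .
\]
Let $\sigma$ be the first time at which $B_t\ge n$ or a fault occurs.

While $B=j$, the tokens (c) drive a copy of the inner network with at most $j$ jobs. Jobs removed by tokens (b) may be regarded as present but unused. Apply Lemma~\ref{lem:deplete} to the whole inner network. The expected time until some token (c) is not served from $V_0$ is at most $C(1+j)^{-d_0}e^{\gamma_0j}$. At that moment $B$ increases or a fault occurs.

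Summing over $j<n$ gives $\EE_\QQ\sigma\le Ce^{-\gamma_0n_0}K\le K/8$, if $n_0$ is large. So $\QQ(\sigma\le K/4)\ge1/2$.

On this event apply Lemma~\ref{lem:deplete}, with power $0$, to the cut $\{4\}$ at time $\sigma$. The conditional probability of a fault by time $CK$ is at least $ce^{-\theta(s-\Gamma_\sigma-n)}$. By \eqref{eq:com}, the unconditional probability is at least $ce^{\theta n}e^{-\theta s}$. Since $X_t(U)\le K$ always, Lemma~\ref{lem:amp} gives $\PP^K_*\ge ce^{-\theta(K-n)}$.

\emph{Upper bound.} Keep $n$ jobs in $V_0$, and run the potential policy of the inner network on them with the tokens (c). When that policy would waste a token, serve the token from buffer $4$ if possible, and tag the job that is moved. Tagged jobs are ignored by the inner policy.

Serve tokens (a) whenever possible. Use a token (b) on a tagged job or a job in buffer $5$ if there is one, removing any tag. Otherwise use it on a job in buffer $4$.

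Let $Y$ count the tagged jobs and the jobs in buffer $5$. Then $0\le Y\le L:=K-n$, and tokens are lost only when $Y=L$.

Let $G=1+\Phi\in[1,2]$, where $\Phi$ belongs to the inner policy. In \eqref{eq:Phi} the constant $T_0$ does not depend on $n$ or $\theta$, and $\eta/v\le Cn^{d_0}e^{-\gamma_0n}\le C/K$. Assume that $2(e^\theta-1)\le1/(2T_0)$. The inner policy wastes tokens only in recovery mode. So for $0<\vartheta\le\theta$ and a token (c),
\[
\EE\big[e^{\vartheta\,\ind\{\text{inner waste}\}}\,G_{\rm next}\big]\le(1+C/K)\,G .
\]
If we ignore the boundaries $Y=0$ and $Y=L$, the relative drift of $e^{\vartheta Y}G$ is therefore at most
\[
\frac{e^{\vartheta}+e^{\theta-\vartheta}+1+C/K}{2+e^\theta}-1
=\frac{C/K-(e^\vartheta-1)(e^{\theta-\vartheta}-1)}{2+e^\theta}.
\]
This is nonpositive for $\vartheta=\theta-C'/K$, with $C'$ a large constant.

The boundary $Y=0$ adds at most $2$ to the drift. Each lost token subtracts at least $(e^\vartheta-1)e^{\vartheta L}$. The long-run average drift is zero, so the loss is at most $2e^{-\vartheta L}/(e^\vartheta-1)\le Ce^{-\theta(K-n)}$.
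\end{proof}

\end{document}
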